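\documentclass{article}
\usepackage{mathpazo}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xcolor,mdframed,tabularx}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\optlp}{\mathrm{opt}_{\mathrm{LP}}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the $(2+\eps)$-Approximation for Metric $k$-Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Metric $k$-median asks for $k$ centers that minimize the total distance
from the clients to their nearest centers. Cohen-Addad, Grandoni, Lee,
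Schwiegelshohn, and Svensson proved that it can be approximated within $2+\eps$ in
polynomial time. Later proofs round the standard linear program iteratively. They
first move the fractional solution onto a grid of constant width, which takes a
delicate dependent rounding, and they finish with the reduction of Li and Svensson.

We give a short, self-contained proof that needs no grid. One greedy pass merges
nearby fractional centers until each client has at most one of them very close by,
and we show that iterative rounding needs nothing more. Repeatedly taking the step
that minimizes an explicit potential then opens $k+O_\eps(1)$ centers, and a
half-page argument for stable instances removes the surplus. The algorithm is
deterministic, and the only outside tool is polynomial-time linear programming.
\end{abstract}

\section{Introduction}

An instance of \emph{$k$-median} consists of a set $D$ of \emph{clients}, a set $F$
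of \emph{facilities} (or \emph{centers}), a metric $d$ on $D\cup F$, and an integer
$k\ge1$. A solution opens a set $S\subseteq F$ of at most $k$ centers and pays
\[
  \cost(S):=\sum_{j\in D}d(j,S),\qquad\text{where } d(j,S):=\min_{i\in S}d(i,j).
\]
Opening more centers never hurts, so ``at most $k$'' and ``exactly $k$'' are
equivalent. The optimal cost is denoted by $\opt_k$, or just $\opt$.

A factor of $2$ has long been achievable when the bound on the number of centers
only has to hold in expectation~\cite{JMMSV03}. Enforcing the bound used to cost an
additional factor. Cohen-Addad, Grandoni, Lee, Schwiegelshohn, and
Svensson~\cite{CGLSS25} removed this loss. They interpolate between two runs of a
greedy algorithm to get $k+O_\eps(\log n)$ centers for $n$ clients, and a second,
long argument eliminates the logarithmic surplus.

Byrka et al.~\cite{BGH26a} found a different proof by iterative rounding of the
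standard LP, and the follow-up paper~\cite{BGH26b} streamlined it. The latter,
specialized to the factor $2+\eps$, is the simplest earlier proof that we know. It
has three stages.
\begin{enumerate}
\item Make every fractional opening a multiple of a small constant. This splits
the assignments of representative clients into heads and tails, applies pipage
rounding to the tails, rounds the heads in a correlated way, and shows that the
total opening stays bounded with high probability.
\item Round iteratively, with a slight bias that keeps the number of centers at
$k+O_\eps(1)$.
\item Remove the surplus with the reduction of Li and Svensson~\cite{LS16}.
\end{enumerate}
The first stage is there to limit the damage done by the bias, and every proof by
iterative rounding in Table~\ref{tab} has a version of it. Our main observation is
that a much weaker property does the same job, and that a greedy pass achieves it.

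\begin{table}[h]
\centering\small
\begin{tabularx}{\textwidth}{|c|c|>{\centering\arraybackslash}X|}
\hline
\textbf{Reference}&\textbf{Factor}&\textbf{Ingredients}\\\hline\hline
\cite{CGLSS25}&$2+\eps$&interpolating greedy runs; $\Omega(1/\log n)$-stable instances\\\hline
\cite{BGH26a}&$2+\eps$&grid; iterative rounding in batches; \cite{LS16}\\\hline
\cite{BCF26a,BCF26b}&$1.95$&framework of \cite{CGLSS25} with general bids\\\hline
\cite{BGH26b}&$1.9999$&grid; iterative rounding; a second rounding; \cite{LS16}\\\hline
\cite{OAI26}&$1+2/e+\eps$&grid; iterative rounding in batches; derandomization; \cite{LS16}\\\hline
\textbf{Theorem~\ref{thm:main}}&$2+\eps$&greedy merging; iterative rounding; one recentering step\\\hline
\end{tabularx}
\caption{Routes to a factor of $2+\eps$ or better.}\label{tab}
\end{table}

\subsection{Our Results}

We prove the main theorem of~\cite{CGLSS25}, without using randomization.

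\begin{theorem}\label{thm:main}
For each fixed $\eps>0$, a deterministic polynomial-time algorithm finds a
$k$-median solution of cost at most $(2+\eps)\opt$.
\end{theorem}

The proof has two parts. The first, in Section~\ref{sec:pseudo}, allows a constant
number of extra centers. Here $\optlp\le\opt$ is the value of the standard LP
relaxation.

\begin{restatable}{theorem}{pseudo}\label{thm:pseudo}
For each rational $\eps\in(0,1]$ there are a positive integer
$c=O(\eps^{-4}\log(2/\eps))$ and a deterministic polynomial-time algorithm that
finds at most $k+c$ centers of cost at most $(2+\eps)\optlp$.
\end{restatable}

The second, in Section~\ref{sec:stable}, treats instances in which the last center
matters. Call an instance \emph{$\beta$-stable} if $k\ge2$ and
$\opt_{k-1}>(1+\beta)\opt_k$, and let $N$ be the length of the input.

\begin{restatable}{theorem}{stable}\label{thm:stable}
Given a $\beta$-stable instance, where $\beta\in(0,1]$, and a set $P$ of at most
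$k+c$ centers with $\cost(P)\le3\,\opt$, one can deterministically find a solution
of cost at most $2\,\opt$ in time $N^{O(c+1/\beta)}$.
\end{restatable}

The two parts fit together as in~\cite{CGLSS25}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take $\eps\le1$ to be rational. Let $c$ be as in Theorem~\ref{thm:pseudo}
and let $\beta=\eps/c$. If $k\le c$, try all solutions. Otherwise run
Theorem~\ref{thm:pseudo} with each budget $k'\in\{k-c,\dots,k\}$. For $k'>k-c$,
pass its output to the algorithm of Theorem~\ref{thm:stable} with the same budget
$k'$. Return the cheapest set of at most $k$ centers found.

Let $k'$ be the largest budget in $(k-c,k]$ for which the instance is
$\beta$-stable, and let $k'=k-c$ if there is none. In both cases
$\opt_{k'}\le(1+\beta)^c\opt\le e^\eps\opt$. In the first case
Theorem~\ref{thm:stable} gives a solution of cost at most $2\,\opt_{k'}$. In the
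second, Theorem~\ref{thm:pseudo} gives at most $k$ centers of cost at most
$(2+\eps)\opt_{k'}$. The ratio is therefore at most $(2+\eps)e^\eps=2+O(\eps)$ and
the running time is $N^{O(c/\eps)}$. It remains to rescale $\eps$.
\end{proof}

\subsection{Related Work}

The first constant factor for $k$-median came from LP rounding~\cite{CGTS02}. It
was improved by Lagrangian relaxation~\cite{JV01,JMMSV03}, local
search~\cite{AGK04}, and better bi-point rounding~\cite{LS16,GPST23}, down to
$2.613$ before~\cite{CGLSS25}. Factors below $1+2/e$ are hard to
achieve~\cite{JMS02}. The recent papers~\cite{BCF26a,BCF26b,BGH26b} go below $2$,
and the preprint~\cite{OAI26} claims a deterministic $(1+2/e+\eps)$-approximation.
So our contribution is the proof, and not the ratio or the determinism.

We prove everything that we use, but much of it is borrowed. The rounding step,
the potential $\Phi_j$, and its analysis (Lemma~\ref{lem:unbiased}) are due
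to~\cite{BGH26a}. We present the analysis in the pairwise form of~\cite{BGH26b}.
Splitting large steps and favoring steps that lower the total opening also
originate in~\cite{BGH26a}. The version with one opening per step and an
exponential potential is from~\cite{BGH26b}, and Lemma~\ref{lem:count} is a
variant of it. Following a potential greedily, instead of sampling, is the method
of pessimistic estimators~\cite{Rag88}.

This notion of stability comes from~\cite{ORSS12}, and for constant $\beta$ an
approximation scheme is known~\cite{ABS10,CS17}. Section~\ref{sec:stable} is a
short argument for the weaker statement that we need. Its plan, to guess a constant
number of centers and re-optimize the others locally, is that of Li and
Svensson~\cite{LS16}.

What is new, to our knowledge, is the replacement of the grid. It consists of the
merging rule in Lemma~\ref{lem:separate} and the reserve that is added to $\Phi_j$
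in~\eqref{eq:psi} and used in Lemma~\ref{lem:cost}. Consolidating nearby fractional
openings is in itself an old idea~\cite{CGTS02}.

\subsection{Preliminaries}

Distances are rational, and distinct points may be at distance zero. We assume
$D\ne\emptyset$ and $k\le|F|$. We write $[a]^+=\max\{a,0\}$,
$d(j,\emptyset)=\infty$, and $y(A)=\sum_{i\in A}y_i$, and we call $y(A)$ the
\emph{mass} of $A$. The value $\optlp$ is the minimum of
$\sum_{i,j}d(i,j)x_{i,j}$ subject to
\[
  \sum_{i\in F}x_{i,j}=1\quad(j\in D),\qquad
  0\le x_{i,j}\le y_i\le1\quad(i\in F,\ j\in D),\qquad y(F)\le k .
\]

The \emph{nearest unit} of a point $p$ in a set $A\subseteq F$ is the vector
$(u_h)_{h\in A}$ obtained as follows. Go through $A$ in order of distance from $p$,
starting with $p$ itself if $p\in A$. Take as much as possible from each $h$, up to
$y_h$, until the total is $\min\{1,y(A)\}$. Among all vectors $0\le u\le y$ on $A$
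with this total, the nearest unit minimizes $\sum_h u_h\,g(d(p,h))$ for every
nondecreasing function $g$.

\section{Technical Overview}

This section gives intuition only. The proofs do not depend on it.

\subsection{$(2+\eps)$-Approximation with $O_\eps(1)$ Extra Centers}

\paragraph{Iterative rounding.}
The step of~\cite{BGH26a} picks a facility $h$ with probability proportional to
$y_h$, opens it, and deletes the facilities whose nearest unit uses $h$. On average
this adds one center and deletes one unit of mass. A client $j$ is tracked by a
potential $\Phi_j$ that starts at twice its LP cost, ends at its true cost, and
does not grow on average. To keep the number of centers from drifting upwards, one
cuts large deletions into pieces and multiplies the probabilities of the steps by
factors in $[1,1+\delta]$~\cite{BGH26b}.

\paragraph{Paying for the bias.}
The bias costs $j$ about $\delta$ times the total upward movement of $\Phi_j$. Let
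$r_j$ be the radius within which the LP serves $j$. The potential rises only when a
facility $i$ serving $j$ is deleted, and then by at most $3r_jx_{i,j}$. If
$d(i,j)=\Omega(\eps r_j)$, this is $O(1/\eps)$ times what the LP pays for the same
connection, so $\delta=\eps^2$ is affordable. The difficulty comes from facilities
much closer than $\eps r_j$. They may be deleted in many small steps, over which
the bias compounds. Earlier proofs use the grid to bound the number of steps.

We use two simple facts instead. First, a \emph{single} very close facility is
harmless whatever its mass. It is deleted only once, and changing the rate of one
event by a factor $1+\delta$ costs only a factor $1+\delta$. Second, the very close
facilities are easy to merge into one. Distant clients can hardly tell them apart.
Nearby clients use all of them in full, so their total cost is a linear function of
the masses, and we move mass in the direction in which this function improves.

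\subsection{$2$-Approximation for Stable Instances}

In a stable instance the optimal centers are far apart. Any good set $P$ must
therefore have a center near all but a constant number of them. We guess the
exceptions and the superfluous centers of $P$. This gives $k$ centers, one near
each optimal center, and one recentering step finishes the job.

\section{$(2+\eps)$-Approximation with $O_\eps(1)$ Extra Centers}\label{sec:pseudo}

This section proves the following theorem.
\pseudo*

We fix a rational $\eps\le1/24$ and prove the ratio $2+76\eps$. The theorem follows
by rescaling $\eps$.

\subsection{Separating the Fractional Solution}

\begin{definition}
A feasible LP solution $(x,y)$ is \emph{separated} if each client $j$ has a radius
$r_j\ge0$ and a facility $q_j$ with the following property. Whenever $x_{i,j}>0$ we
have $d(i,j)\le r_j$, and also $d(i,j)>\eps r_j/2$ unless $i=q_j$.
\end{definition}

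\begin{lemma}\label{lem:separate}
A separated solution of cost at most $(1+24\eps)\optlp$, together with its $r_j$
and $q_j$, can be computed in polynomial time.
\end{lemma}

\begin{proof}
Take an optimal LP solution $(x^*,y^*)$ in which each client uses its nearest unit
in $F$. Let $R_j$ be the least radius such that the closed ball around $j$ has
$y^*$-mass at least $1$. Then $x^*_{i,j}=y^*_i$ if $d(i,j)<R_j$, and $x^*_{i,j}=0$
if $d(i,j)>R_j$. Moreover $R_\ell\le R_j+d(j,\ell)$ for all clients $j,\ell$.

Call two facilities \emph{neighbors} if, for some client $\ell$, both are within
distance $\eps R_\ell$ of $\ell$. Scan the facilities in nonincreasing order of
\[
  v_i:=\sum_{j\in D}\,[R_j/2-d(i,j)]^+ .
\]
If $i$ has a neighbor that was kept earlier, let $\pi(i)$ be such a neighbor.
Otherwise keep $i$ and let $\pi(i)=i$. In both cases $v_{\pi(i)}\ge v_i$. Moving
everything from $i$ to $\pi(i)$ gives the feasible solution
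\[
  x_{h,j}:=\sum_{i:\,\pi(i)=h}x^*_{i,j},\qquad
  y_h:=\min\Big\{1,\sum_{i:\,\pi(i)=h}y^*_i\Big\}.
\]

We claim that for every facility $i$ and every client $j$,
\begin{equation}\label{eq:move}
  d(i,\pi(i))\le6\eps\max\{R_j,d(i,j)\}\le\tfrac14\max\{R_j,d(i,j)\}.
\end{equation}
Indeed, if $\pi(i)\ne i$ and the client $\ell$ makes them neighbors, then
$R_\ell\le R_j+d(i,j)+\eps R_\ell$. Hence
$d(i,\pi(i))\le2\eps R_\ell\le\frac{2\eps}{1-\eps}(R_j+d(i,j))$, which
gives~\eqref{eq:move}.

Let $r_j=2R_j$ and let $q_j$ be the kept facility nearest to $j$.
By~\eqref{eq:move}, $x_{h,j}>0$ implies $d(h,j)\le r_j$. No two kept facilities are
neighbors, so at most one is within distance $\eps R_j=\eps r_j/2$ of $j$. Thus
$(x,y)$ is separated.

For the cost, abbreviate $a=d(i,j)$ and $a'=d(\pi(i),j)$. Since
$t=\max\{t,R_j/2\}-[R_j/2-t]^+$ for all $t$, the cost changes by
\[
  \sum_{i,j}x^*_{i,j}\big(\max\{a',R_j/2\}-\max\{a,R_j/2\}\big)
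  +\sum_{i,j}x^*_{i,j}\big([R_j/2-a]^+-[R_j/2-a']^+\big).
\]
A term of the first sum can be positive only if $a\le R_j$ and $a'>R_j/2$.
Then~\eqref{eq:move} gives $a>R_j/4$ and $|a'-a|\le6\eps R_j\le24\eps a$. So the
first sum is at most $24\eps\,\optlp$. In the second sum, if $a\ge R_j$ then
$a'\ge3a/4\ge R_j/2$ by~\eqref{eq:move} and the bracket vanishes, while if $a<R_j$
then $x^*_{i,j}=y^*_i$. So the second sum equals
$\sum_i y^*_i(v_i-v_{\pi(i)})\le0$.
\end{proof}

From now on $(x,y)$ is this separated solution, and it never changes. Let
$C_j=\sum_i d(i,j)x_{i,j}$ and $C=\sum_jC_j$. By the definition of separation,
\begin{equation}\label{eq:sep}
  r_j\sum_{i\ne q_j}x_{i,j}\le\frac2\eps\,C_j .
\end{equation}
If $C=0$, then $x_{q_j,j}=y_{q_j}=1$ for all $j$, so the facilities $q_j$ form a
solution of cost zero. We therefore assume $C>0$.

\subsection{The Rounding Algorithm}

Set $\delta=\eps^2$, $L=1+3/\delta$, and $\gamma=1/L^2$. The \emph{state} of the
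algorithm consists of the set $S$ of open centers, the set $A$ of \emph{alive}
facilities, and a number $Q>0$ that keeps track of the surplus of centers.

\paragraph{Moves.}
For $i\in A$, let $(u_{i,h})_{h\in A}$ be the nearest unit of $i$ in $A$. Fix a
\emph{pivot} $h\in A$. We have $u_{i,h}\le y_h=u_{h,h}$ for all $i\in A$. Let
$t_1<\dots<t_p=y_h$ be the distinct positive values of $u_{i,h}$ over $i\in A$, and
let $t_0=0$. For each $s=1,\dots,p$, cut the nonempty set
$\{i\in A:u_{i,h}\ge t_s\}$ greedily into \emph{full} blocks, of mass in
$[L,L+1)$, and at most one further nonempty block, of mass below $L$. This is
possible because $y\le1$. Each block $T$ gives a \emph{move} $m=(h,T)$ of
\emph{weight} $w_m=t_s-t_{s-1}$, which we call full if $T$ is full. Moves from
different $s$ count as different. By construction:
\begin{itemize}
\item[(W1)] The moves with pivot $h$ have total weight at least $y_h$. Those among
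them that are not full have total weight at most $y_h$.
\item[(W2)] The moves with pivot $h$ whose block contains $i$ have total weight
$u_{i,h}$.
\end{itemize}
If $y(A)\ge1$, the \emph{excess} of the move is $X_m=1-y(T)$. If $y(A)<1$, then
$u_{i,h}=y_h$ for all $i,h\in A$, so every move has $T=A$, and we set $X_m=0$. In
both cases $-L<X_m<1$. \emph{Applying} the move means
\[
  S\leftarrow S\cup\{h\},\qquad A\leftarrow A\setminus T,\qquad
  Q\leftarrow\frac{Q}{1-\gamma X_m}.
\]
We write $\Delta_m$ for the resulting change in any function of the state.

\paragraph{The potential.}
For a client $j$, let $b_j=\min\{d(j,S),3r_j\}$ and
\[
  \Phi_j:=\sum_{i\in A}x_{i,j}\min\{b_j,2d(i,j)\}+\sum_{i\notin A}x_{i,j}\,b_j .
\]
Thus an alive connection is charged at most twice its length, and a lost connection
is charged the backup distance $b_j$. We add a small reserve to pay for the bias:
\begin{equation}\label{eq:psi}
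  \Psi_j:=\lambda_j\Phi_j+6\delta r_j\sum_{i\in A\setminus\{q_j\}}x_{i,j},
  \qquad\text{where }
  \lambda_j:=\begin{cases}1+\delta&\text{if }q_j\in A,\\1&\text{otherwise.}\end{cases}
\end{equation}

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!15]
\begin{algorithm}[\textsc{Round}]\
\begin{enumerate}
\item Start with $S=\emptyset$, $A=\{i:y_i>0\}$, and $Q=\eps C$.
\item While $A\ne\emptyset$, apply the move that leads to the smallest value of
$\Psi:=Q+\sum_{j\in D}\Psi_j$.
\item Return $S$.
\end{enumerate}
\end{algorithm}
\end{mdframed}

Every move shrinks $A$, so there are at most $|F|$ iterations, each with at most
$|F|^3$ moves to compare. All numbers are rationals of polynomial length. Hence the
algorithm runs in polynomial time.

\subsection{Analysis of \textsc{Round}}

The following two lemmas hold in every state with $A\ne\emptyset$. The sums range
over the moves of that state.

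\begin{lemma}\label{lem:count}
There are factors $\kappa_m\in[1,1+\delta]$ such that
$\sum_m w_m\kappa_m\Delta_mQ\le0$.
\end{lemma}

\begin{lemma}\label{lem:cost}
For any factors $\kappa_m\in[1,1+\delta]$ and any client $j$, we have
$\sum_m w_m\kappa_m\Delta_m\Psi_j\le0$.
\end{lemma}

We derive the theorem from them first.

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Adding the inequalities gives $\sum_m w_m\kappa_m\Delta_m\Psi\le0$. The
coefficients $w_m\kappa_m$ are positive, so some move does not increase $\Psi$.
Hence $\Psi$ never increases. At the start $\Phi_j=2C_j$, so by~\eqref{eq:sep},
throughout the algorithm,
\begin{equation}\label{eq:total}
  \Psi\le\eps C+2(1+\delta)C+\frac{12\delta}{\eps}\,C\le(2+14\eps)C\le3C .
\end{equation}

\emph{Cost.} Fix a client $j$ and consider the first move $(h,T)$ that deletes some
$i$ with $x_{i,j}>0$. Just before it, all facilities serving $j$ are alive. They
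have mass at least $1$ and lie within distance $2r_j$ of $i$. Since $u_{i,h}>0$, we
get $d(i,h)\le2r_j$ and so $d(h,j)\le3r_j$. At the end $A=\emptyset$, and therefore
$\Psi_j=b_j=d(j,S)$. By~\eqref{eq:total} and Lemma~\ref{lem:separate},
\[
  \cost(S)\le(2+14\eps)(1+24\eps)\optlp\le(2+76\eps)\optlp .
\]

\emph{Number of centers.} Let $X$ be the total excess of the applied moves. Each of
them opens at most one center, and their blocks are disjoint. Only the last can
have $y(A)<1$. Hence $X\ge|S|-y(F)-1\ge|S|-k-1$. Since $1/(1-t)\ge e^t$ for $t<1$,
the final value of $Q$ is at least $\eps Ce^{\gamma X}$. It is at most $3C$
by~\eqref{eq:total}, because every $\Psi_j$ is nonnegative. So
$|S|\le k+1+L^2\ln(3/\eps)=k+O(\eps^{-4}\log(1/\eps))$.
\end{proof}

\subsubsection{Number of Centers}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
If $y(A)<1$, no move changes $Q$. So assume $y(A)\ge1$. Let $\sigma_m=1+2/L$ for
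full moves and $\sigma_m=1$ for the others, and put
\[
  \kappa_m:=\sigma_m\,\frac{1-\gamma X_m}{1-\gamma}.
\]
From $-L<X_m<1$ we get
$1\le\kappa_m\le\frac{L+2}{L}\cdot\frac{L}{L-1}=1+\delta$. Since
$\Delta_mQ=\gamma QX_m/(1-\gamma X_m)$, we have
$\kappa_m\Delta_mQ=\frac{\gamma Q}{1-\gamma}\sigma_mX_m$. It remains to show that
$\sum_m w_m\sigma_mX_m\le0$.

Let $T_m$ be the block of $m$. A full move has $X_m\le1-L\le-L/2$, and so
$\sigma_mX_m\le X_m-1=-y(T_m)$. Any other move has $\sigma_mX_m=1-y(T_m)$. By (W1)
and (W2),
\[
  \sum_m w_m\sigma_mX_m\le\sum_{m\text{ not full}}w_m-\sum_m w_m\,y(T_m)
  \le y(A)-\sum_{i\in A}y_i\sum_{h\in A}u_{i,h}=0 .\qedhere
\]
\end{proof}

\subsubsection{Connection Cost}

Fix a client $j$. We drop the index $j$ from $\Phi_j,b_j,r_j,q_j,\lambda_j$ and
write $x_i=x_{i,j}$ and $d_i=d(i,j)$. To shorten the sums, let $Z$ be a random
variable that takes the value $d_i$ with probability $x_i$ for each $i\in A$, and
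the value $\infty$ with the remaining probability $1-x(A)$. Then
$\Phi=\E\min\{b,2Z\}$.

A move $m=(h,T)$ first lowers $b$ to $\min\{b,d_h\}$ and then deletes $T$.
Therefore
\begin{equation}\label{eq:delta}
  \Delta_m\Phi=-\,\E\,[\min\{b,2Z\}-d_h]^+
  +\sum_{i\in T}x_i\,[\min\{b,d_h\}-2d_i]^+ .
\end{equation}
We begin with the unbiased weights.

\begin{lemma}\label{lem:unbiased}
$\sum_m w_m\Delta_m\Phi\le0$.
\end{lemma}

\begin{proof}
Let $Z'$ be an independent copy of $Z$. By (W1), the moves with pivot $h$ have
weight at least $y_h\ge x_h$. So the first term of~\eqref{eq:delta} contributes at
most $-\E\,[\min\{b,2Z\}-Z']^+$ to the sum.

For the second term, fix $i\in A$ and let
$g(t)=\min\{[b-2d_i]^+,[t-d_i]^+\}$, a nondecreasing function. The triangle
inequality gives, for every $h$,
\[
  [\min\{b,d_h\}-2d_i]^+\le g(d(i,h))\le\min\{[b-2d_i]^+,d_h\}.
\]
The vector $(x_h)_{h\in A}$ lies below $y$. It can be raised to a vector below $y$
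of total $\min\{1,y(A)\}$ by adding at most $1-x(A)$. Comparing the nearest unit of
$i$ with that vector, and using $0\le g\le[b-2d_i]^+$ on the added part,
\[
  \sum_{h\in A}u_{i,h}\,g(d(i,h))
  \le\sum_{h\in A}x_h\,g(d(i,h))+(1-x(A))[b-2d_i]^+
  \le\E\min\{[b-2d_i]^+,Z'\}.
\]
Multiply by $x_i$ and sum over $i\in A$. By (W2), the second term
of~\eqref{eq:delta} contributes at most $\E\min\{[b-2Z]^+,Z'\}$. Altogether,
\[
  \sum_m w_m\Delta_m\Phi\le\E f(Z,Z'),\qquad\text{where }
  f(s,t):=\min\{[b-2s]^+,t\}-[\min\{b,2s\}-t]^+ .
\]
By symmetry it suffices to check $f(s,t)+f(t,s)\le0$ for $0\le s\le t\le\infty$. If
$2t\le b$, then $f(s,t)\le2t-2s$ and $f(t,s)\le2s-2t$. If $2t>b$, then
$f(s,t)\le[b-2s]^+$ and $f(t,s)=-[b-s]^+$.
\end{proof}

The reserve in~\eqref{eq:psi} now absorbs the bias, one move at a time.

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
By Lemma~\ref{lem:unbiased}, it suffices to show that every move $m=(h,T)$
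satisfies
\[
  \kappa_m\Delta_m\Psi_j\le\lambda\,\Delta_m\Phi ,
\]
where $\lambda$ is the value before the move.

Suppose $q\in T$. Then $\lambda=1+\delta$ drops to $1$, and the second term
of~\eqref{eq:psi} does not grow. Let $\Phi'\ge0$ be the new value of $\Phi$. Since
$1\le\kappa_m\le\lambda$,
\[
  \kappa_m\Delta_m\Psi_j\le\kappa_m\Phi'-\kappa_m\lambda\Phi
  \le\lambda\Phi'-\lambda\Phi .
\]

Suppose $q\notin T$. Then $\lambda\le2$ is unchanged and
$\Delta_m\Psi_j=\lambda\Delta_m\Phi-6\delta r\,x(T)$. By~\eqref{eq:delta} we have
$\Delta_m\Phi\le b\,x(T)\le3r\,x(T)$, and so
\[
  \kappa_m\Delta_m\Psi_j-\lambda\Delta_m\Phi
  =(\kappa_m-1)\lambda\Delta_m\Phi-6\kappa_m\delta r\,x(T)
  \le\delta\cdot2\cdot3r\,x(T)-6\delta r\,x(T)=0 .\qedhere
\]
\end{proof}

\section{$2$-Approximation for Stable Instances}\label{sec:stable}

It remains to prove the second part.
\stable*

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!15]
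\begin{algorithm}[\textsc{Recenter}]
For every $M\subseteq F$ with $|M|=k$ and $|M\triangle P|\le c+48/\beta$, do the
following.
\begin{enumerate}
\item Partition the clients according to their nearest center in $M$.
\item For each part, open the facility of $F$ with the least total distance to it.
\end{enumerate}
Return the cheapest solution found, if there is one.
\end{algorithm}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
On any instance, the algorithm runs in the stated time and opens at most $k$
centers. For the cost, let $O$ be an optimal solution with $k$ centers. For
$o\in O$, let $n_o$ be the number of clients that $o$ serves and let
$s_o=d(o,O\setminus\{o\})$. Closing $o$ raises the cost by at most $n_os_o$, so
stability gives $n_os_o>\beta\,\opt$. In particular $s_o>0$.

\emph{A good guess exists.} Call $o$ \emph{missed} if $d(o,P)>s_o/6$. By the
triangle inequality,
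\[
  \sum_{o\in O}n_o\,d(o,P)\le\cost(O)+\cost(P)\le4\,\opt .
\]
Each missed center contributes more than $\beta\,\opt/6$ to the left side, so at
most $24/\beta$ centers are missed. Let $\mu(o)=o$ if $o$ is missed, and otherwise
let $\mu(o)$ be a center of $P$ nearest to $o$. Then $d(o,\mu(o))\le s_o/6$ for all
$o$. So for distinct $o,o'\in O$,
\begin{equation}\label{eq:proxy}
  d(o,\mu(o))+d(o',\mu(o'))\le\tfrac13\,d(o,o') .
\end{equation}
As $d(o,o')>0$, the map $\mu$ is injective. The set $M=\mu(O)$ thus has $k$
elements, with $|M\setminus P|\le24/\beta$ and
$|P\setminus M|=|P|-k+|M\setminus P|\le c+24/\beta$. Hence the algorithm tries $M$.

\emph{Recentering it is enough.} Consider a client $j$ that is served by $o$ in $O$
and lies in the part of $\mu(o')$. We claim that $d(j,o')\le2d(j,o)$. This is clear
if $o'=o$. Otherwise $d(j,\mu(o'))\le d(j,\mu(o))$ and~\eqref{eq:proxy} give
\[
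  d(j,o')\le d(j,o)+\tfrac13\,d(o,o')\le\tfrac43\,d(j,o)+\tfrac13\,d(j,o'),
\]
and the claim follows. The facility opened for the part of $\mu(o')$ serves that
part at least as cheaply as $o'$ does. So the solution obtained from $M$ costs at
most $2\,\opt$.
\end{proof}

\end{document}
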